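\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newcommand{\op}{\operatorname}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Mb}{\overline{\mathscr{M}}}
\newcommand{\Zp}{\mathbb{Z}/p\mathbb{Z}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}
\title{A local stable range for the cohomological invariants of $\M_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g\geq 3$. We prove that a mod $p$ cohomological invariant of $\M_g$ of positive degree $d$ vanishes on all semistable curves over iterated Laurent series fields if $d<g-1$, and even if $d<2g-1$ when $p$ is odd. The bound $g-1$ also holds for Witt invariants, where it is attained in every genus: the first two layers are given exactly by the trace forms of theta characteristics.
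\end{abstract}

\section{Introduction}

\begin{notation}
Throughout, $k$ is an algebraically closed field of characteristic zero, $p$ is a prime and $g\geq 3$. We identify $\mu_p$ with $\Zp$ and write $\op{H}^d$ for \'etale cohomology with these coefficients. For a field $F/k$, the Witt ring $W(F)$ is an $\mathbb{F}_2$-algebra. We write $I$ for its fundamental ideal, $\pf{t}=\langle 1,t\rangle$, and $e_d:I^d/I^{d+1}\to \op{H}^d(F,\mathbb{Z}/2\mathbb{Z})$ for the isomorphism of \cite{OVV}.
\end{notation}

Pirisi extended cohomological invariants from algebraic groups to algebraic stacks in \cite{Pir18}, with the stack $\M_g$ of smooth curves as a motivating example. In \cite{Pir17} he computed them for the stacks $\mathscr{H}_g$ of hyperelliptic curves of even genus: modulo $2$ there is exactly one nonzero invariant $\alpha_d$ in each degree $1\leq d\leq g+2$.

Much less is known about $\M_g$. It has no invariants of degree one, and none of degree two if $g\geq4$ \cite{FP}. In genus three, invariants were constructed in \cite{DLP,DL}. Jaramillo Puentes and Pirisi \cite{JP} used theta characteristics to obtain invariants of degrees $2^{g-2}$ and $2^{g-1}$ over totally real fields. For large $g$ these degrees exceed $\dim\M_g$, so the classes vanish over $k$.

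The basic question is in which degree the invariants of $\M_g$ begin. Harer's stability theorem \cite{Har} controls \'etale cohomology up to degree about $2g/3$. It does not control invariants, which need not come from \'etale cohomology.

We study this question on the usual test fields of the theory,
$$F_r=k((s_1))\cdots((s_r)),\qquad r\geq 0.$$
Let $O_r\subset F_r$ be the valuation ring of rank $r$. It is henselian with residue field $k$. We call a smooth curve over $F_r$ \emph{semistable} if it extends to a stable curve over $O_r$. Put
$$N_2(g)=g-1,\qquad N_3(g)=2g-1,\qquad N_p(g)=2g\quad\text{for }p\geq5 .$$

\begin{thm}\label{main}
Let $u$ be a mod $p$ cohomological invariant of $\M_g$ of degree $0<d<N_p(g)$. Then $u$ vanishes on every semistable curve over every field $F_r$. If $p>2g+1$, it vanishes on every curve over every $F_r$.
\end{thm}

For odd $p$ this is about three times Harer's range. For $p=2$ we can say what happens at the threshold. Let $\theta^-(C)$ and $\theta^+(C)$ be the Witt classes of the trace forms of the \'etale algebras of odd and of even theta characteristics of $C$, and let $\theta=\theta^++\theta^-$.

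\begin{thm}\label{sharp}
Let $C$ range over the semistable curves of genus $g$ over the fields $F_r$.
\begin{enumerate}
\item We have $\theta^-(C)\in I^{g-1}$ and $\theta(C)\in I^g$. For a suitable $C$, both $e_{g-1}(\theta^-(C))$ and $e_g(\theta(C))$ are nonzero.
\item For every Witt invariant $u$ of $\M_g$ there are unique $a_0,a_1,a_2\in\mathbb{F}_2$ such that, for all $C$,
$$u(C)\equiv a_0+a_1\theta^-(C)+a_2\theta(C)\pmod{I^{g+1}}.$$
\item On these curves, a mod $2$ cohomological invariant of degree $g-1$ is either identically zero or equal to $e_{g-1}(\theta^-)$. One of degree $g$ is either identically zero or equal to $e_g(\theta)$.
\end{enumerate}
\end{thm}

These theorems have global consequences. Write $\mathscr{A}_g$ for the stack of principally polarized abelian varieties and $\op{Mod}_g$ for the mapping class group.

\begin{cor}\label{global}
\begin{enumerate}
\item Both $\M_g$ and $\mathscr{A}_g$ have a nonzero mod $2$ cohomological invariant of positive degree at most $g-1$.
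\item Let $g$ be even and $1\leq d\leq g$. Then $\alpha_d$ is the leading term of the restriction to $\mathscr{H}_g$ of a Witt invariant of $\M_g$ if and only if $d\geq g-1$. For $d\leq g-2$ the restriction $\op{Inv}^d(\M_g)\to\op{Inv}^d(\mathscr{H}_g)$ of mod $2$ invariants is zero.
\item If $0<d<N_p(g)$, the abelian cycle spanned by the Dehn twists about $d$ disjoint simple closed curves is zero in $\op{H}_d(\op{Mod}_g,\Zp)$.
\end{enumerate}
\end{cor}

We fall short of determining the first degree of $\op{Inv}^\bullet(\M_g)$ itself. Theorem \ref{main} does not exclude invariants of low degree that are invisible on all our test curves. For the same reason we do not prove in general that the invariant in Corollary \ref{global}(1) has degree exactly $g-1$. We do not claim that the bounds for odd $p$ are optimal.

The proof attaches to an invariant a function on stable graphs, and shows that it satisfies strong linear relations. For rational cohomology classes, relations of this kind form one differential of the Getzler--Kapranov complex \cite{GK}, and in genus zero they are Getzler's gravity relations \cite{Get}. The vanishing of graphs with parallel edges is a standard device, as in \cite{CGP}. We show that the relations hold for arbitrary cohomological invariants and for the first layer of a Witt invariant, and we use them to collect all the excess valence of a graph at one vertex. The use of theta characteristics comes from \cite{DLP,JP}. We replace their Stiefel--Whitney classes by the Witt class of the trace form, in the spirit of Serre's lectures in \cite{GMS}.

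\section*{Description of content}

Section 2 expands an invariant at the boundary of $\Mb_g$ and relates the coefficients to invariants of degree one. Section 3 recalls the invariants of degree one of the stacks of pointed curves. Section 4 finds the graphs on which a coefficient can be nonzero, and proves Theorem \ref{main}. Section 5 computes the trace forms of theta characteristics, and proves Theorem \ref{sharp} and Corollary \ref{global}.

\section{Invariants at the boundary}

\subsection{Cohomological and Witt invariants}

A cohomological invariant of degree $d$ of a smooth stack assigns to each point with values in a field $F/k$ an element of $\op{H}^d(F)$, naturally in $F$. It is required to be continuous: for a point over a henselian discrete valuation ring, the generic value is the canonical lift of the special value. A \emph{Witt invariant} is defined in the same way, with $W(F)$ in place of $\op{H}^d(F)$. The trace form of a finite \'etale cover is an example.

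On a smooth irreducible scheme, the generic value of an invariant of either kind is unramified. It determines all other values, since each point is reached from the generic point through a chain of discrete valuation rings. Specialization of Witt classes preserves the powers of $I$. So if the generic value lies in $I^d$, then all values do.

Now let $[Y/\op{GL}_n]$ be a quotient stack with $Y$ smooth and irreducible, such as $\M_g$, $\mathscr{H}_g$ or $\mathscr{A}_g$. Every field-valued point lifts to $Y$. If $u$ is a nonzero Witt invariant, there is therefore a largest $d$ such that all values of $u$ lie in $I^d$. Then $e_d(u)$ is a nonzero cohomological invariant, which we call the \emph{leading term} of $u$.

\subsection{The coefficients of an invariant}

For a stable graph $\Gamma$ of genus $g$, with edge set $E(\Gamma)$, put
$$\M_\Gamma=\prod_v\M_{g_v,n_v},\qquad \Mb_\Gamma=\prod_v\Mb_{g_v,n_v},$$
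where $g_v$ is the genus and $n_v$ the valence of the vertex $v$. These stacks are smooth and irreducible. For $J\subset E(\Gamma)$, let $\Gamma_J$ be obtained by contracting the edges outside $J$. We write $\Gamma/e$ for the contraction of one edge $e$.

Let $x\in\Mb_g(k)$ have dual graph $\Gamma$, and let $R_x$ be the strict henselization of $\Mb_g$ at $x$. The parameters $t_e$ which smooth the nodes are part of a regular system of parameters of $R_x$, and the boundary is $\prod_e t_e=0$ \cite{DM}. For an ordered set of edges $J$, put
$$(t_J)=\prod_{e\in J}(t_e)\in\op{H}^{|J|},\qquad \pf{t_J}=\prod_{e\in J}\pf{t_e}\in W .$$
These classes do not depend on the choice of the $t_e$, as the units of $R_x$ form a divisible group.

\begin{prop}\label{expansion}
Let $u$ be a cohomological invariant of degree $d$, or a Witt invariant, of $\M_g$. There are unique coefficients $c_u(\Gamma)$, in $\Zp$ and $\mathbb{F}_2$ respectively, such that for every $x$ with dual graph $\Gamma$ we have on $\op{Spec}R_x[1/\prod t_e]$
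$$u=\sum_{|J|=d}c_u(\Gamma_J)\,(t_J),\qquad\text{respectively}\qquad u=\sum_{J}c_u(\Gamma_J)\,\pf{t_J}.$$
In the first case $c_u$ is a function of isomorphism classes of graphs with $d$ ordered edges, and it is alternating in the ordering. The same formulas compute $u$ on every semistable curve with special fibre $x$.
\end{prop}

\begin{proof}
Let $R$ be the strict henselization of a smooth variety at a closed point, and let $t_1,\dots,t_n$ be part of a regular system of parameters. We claim that an unramified class on $\op{Spec}R[1/t_1\cdots t_n]$ is a unique linear combination of the $(t_J)$, respectively of the $\pf{t_J}$.

For $n=0$ this is purity: unramified classes come from $\op{H}^\bullet(R)=\Zp$ by \cite{BO}, respectively from $W(R)=\mathbb{F}_2$ by \cite{OP}. For $n>0$, the residue along $t_1=0$ is unramified away from $t_2\cdots t_n=0$. Here and below we use the second residue for Witt classes. By induction the residue is a combination $P$ of monomials in $t_2,\dots,t_n$. Subtracting $(t_1)P$, respectively $\pf{t_1}P$, makes the class unramified along $t_1=0$, and induction applies again. Uniqueness follows by taking residues.

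We thus get coefficients $c_J(x)$. The expansion holds at the generic point of some \'etale neighbourhood of $x$, hence at all its points off the boundary. Let $y$ be a closed point of this neighbourhood at which exactly the $t_e$ with $e\in J$ vanish. The other $t_e$ are units of $R_y$, so the monomials which involve them vanish there. Hence $c_J(x)=c_J(y)$.

Taking $J=E(\Gamma)$, we see that the top coefficient is locally constant on the connected stack $\M_\Gamma$. Call it $c_u(\Gamma)$. Taking $J$ arbitrary gives $c_J(x)=c_u(\Gamma_J)$. The coefficient is alternating because $(t_J)$ is.

Finally, $O_r$ is strictly henselian. So a map $\op{Spec}O_r\to\Mb_g$ with special point $x$ lifts to each \'etale neighbourhood of $x$, which proves the last assertion.
\end{proof}

To treat both kinds of invariants together, we define a \emph{symbol of order $d\geq1$} to be a function $c$ on graphs with $d$ edges which is of one of two types:
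\begin{itemize}
\item $c=c_u$ for a cohomological invariant $u$ of degree $d$;
\item $p=2$ and $c=c_u$ for a Witt invariant $u$ whose coefficients vanish on all graphs with fewer than $d$ edges.
\end{itemize}

Let $\Lambda$ be a graph with $d-1$ ordered edges and $w$ a vertex of $\Lambda$. A boundary divisor $\delta$ of $\Mb_{g_w,n_w}$ determines a graph $\Lambda_\delta$ with one more edge, which we place last. Contracting it gives back $\Lambda$.

\begin{prop}\label{relation}
Let $c$ be a symbol of order $d$. For all $\Lambda$ and $w$ as above there is a class $\eta\in\op{H}^1(\M_{g_w,n_w})$ whose residue along each boundary divisor $\delta$ is $c(\Lambda_\delta)$.
\end{prop}

\begin{proof}
We pass to an equivariant approximation, as in \cite{EG} and \cite[sec.~2]{Pir17}. Choose a smooth variety $\overline B$ which is open in a vector bundle over $\Mb_g$, with complement of codimension at least two in every fibre. Let $B_\Gamma\subset\overline B_\Gamma$ be its pullbacks to $\M_\Gamma\subset\Mb_\Gamma$. Then $\op{H}^1(B_\Gamma)=\op{H}^1(\M_\Gamma)$.

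The map $B_\Gamma\to\overline B_{\Gamma/e}$ is \'etale onto an open part of a boundary divisor, along which the whole boundary is smooth. The residue of a class unramified on $B_{\Gamma/e}$ therefore pulls back to a class unramified on $B_\Gamma$, because two consecutive differentials of the Gersten complex compose to zero. The same holds for Witt classes, if we allow coefficients in a line bundle \cite{Fas}.

Take residues of $u$ successively along the edges of a graph $\Gamma$, and call the result $\partial_\Gamma u$. Residues commute with smooth pullback, so we can compute them from Proposition \ref{expansion}. In the cohomological case, if $\Gamma$ has $d$ edges, we get $\partial_\Gamma u=c_u(\Gamma)$ up to a sign depending only on $d$. In the Witt case the rank of $\partial_\Gamma u$ modulo $2$ is $c_u(\Gamma)$, for every $\Gamma$.

In the cohomological case put $\tilde\eta=\pm\partial_\Lambda u$. In the Witt case $\partial_\Lambda u$ has even rank, since $c_u(\Lambda)=0$, and we let $\tilde\eta$ be its discriminant. The discriminant of a form of even rank does not change under scaling, so it does not depend on a trivialization of the line bundle. Its valuation along a divisor is, modulo $2$, the rank of the residue of the form.

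In both cases $\tilde\eta$ is an unramified class of degree one on $B_\Lambda$, so
$$\tilde\eta\in\op{H}^1(\M_\Lambda)=\bigoplus_v\op{H}^1(\M_{g_v,n_v}).$$
Its residue along the divisor given by $\delta$ is $c(\Lambda_\delta)$. Only the component at $w$ contributes to this residue, and we take $\eta$ to be that component.
\end{proof}

\section{Preliminaries}

We need the groups $\op{H}^1(\M_{h,n})$ together with their residues. Write $\delta_{\mathrm{irr}}$ for the divisor of irreducible nodal curves. Write $\delta_S$ for the divisor where the markings in $S$ lie on a component of genus zero attached at one point.

\begin{lem}\label{positive}
Let $\eta\in\op{H}^1(\M_{h,n})$ with $h\geq1$.
\begin{enumerate}
\item If $h\geq3$, or if $h=1$ and $p\geq5$, then $\eta=0$.
\item The residue of $\eta$ along each $\delta_S$ is zero.
\item If $h=2$, the residue along a divisor of curves with two components of genus one is $12$ times the residue along $\delta_{\mathrm{irr}}$.
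\end{enumerate}
\end{lem}

\begin{proof}
We may take $k=\mathbb{C}$. Then $\eta$ is a homomorphism from the pure mapping class group to $\Zp$, and its residue along a boundary divisor is its value on the corresponding Dehn twist.

The abelianization of this group is $0$ for $h\geq3$, $\mathbb{Z}/10\mathbb{Z}$ for $h=2$ and $\mathbb{Z}/12\mathbb{Z}$ for $h=1$. It is generated by a nonseparating twist, and it does not change when the markings are forgotten \cite[sec.~5]{Kor}. This gives (1). It also gives (2), since the twist attached to $\delta_S$ becomes trivial without the markings. For (3), after forgetting the markings the separating twist equals $(ab)^6$, where $a$ and $b$ are nonseparating twists.
\end{proof}

\begin{lem}\label{zero}
Let $\eta\in\op{H}^1(\M_{0,n})$ with $n\geq4$, and let $a_{ij}$ be its residue along $\delta_{\{i,j\}}$. Then the residue along $\delta_S$ is $\sum_{\{i,j\}\subset S}a_{ij}$, and $\sum_{j\neq i}a_{ij}=0$ for every $i$.
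\end{lem}

\begin{proof}
As $\op{Pic}(\M_{0,n})=0$, the class $\eta$ is represented by a unit. Up to a constant, a unit is a monomial in cross-ratios. It thus has the form $\prod_{i<j}(x_i-x_j)^{m_{ij}}$, with $m_{ij}=m_{ji}$ and $\sum_{j\neq i}m_{ij}=0$ for every $i$. Its order along $\delta_S$, where the points of $S$ collide to first order, is $\sum_{\{i,j\}\subset S}m_{ij}$. In particular $a_{ij}$ is $m_{ij}$ modulo $p$.
\end{proof}

\section{The invariants of $\M_g$ of low degree}

Fix a symbol $c$ of order $d$. Its \emph{support} is the set of graphs on which it is nonzero. Two graphs with a single vertex play a special role:
\begin{itemize}
\item $\Gamma_1$ has a vertex of genus one and $g-1$ loops;
\item $\Gamma_0$ has a vertex of genus zero and $g$ loops.
\end{itemize}

\begin{lem}\label{parallel}
If $p$ is odd, a graph in the support has no two edges with the same endpoints. In particular it has at most one loop at each vertex.
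\end{lem}

\begin{proof}
Exchanging two such edges is an automorphism which acts on the edges as a transposition. Hence $c(\Gamma)=-c(\Gamma)$.
\end{proof}

\begin{prop}\label{genera}
Let $\Gamma$ be in the support. Then either all its vertices have genus zero, or $p=2$ and $\Gamma=\Gamma_1$.
\end{prop}

\begin{proof}
For an edge $e$, apply Proposition \ref{relation} to $\Gamma/e$ and the vertex $w$ to which $e$ is contracted. Then $c(\Gamma)\neq0$ is a residue of a class $\eta\in\op{H}^1(\M_{g_w,n_w})$. By Lemma \ref{positive}(1) we have $g_w\leq2$. By Lemma \ref{positive}(2), $e$ does not join a vertex of genus zero to one of positive genus.

Every vertex lies on an edge, and an edge at a vertex of genus at least two would violate one of these two conclusions. As $\Gamma$ is connected, either all vertices have genus zero or all have genus one.

Suppose that they all have genus one and that $e$ is not a loop. Let $\Gamma'$ be the graph given by $\delta_{\mathrm{irr}}$ at $w$. It has one vertex fewer than $\Gamma$, and its vertices still have genus one. By Lemma \ref{positive}(3),
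$$c(\Gamma)=12\,c(\Gamma').$$
For $p=2$ this is impossible, so all edges are loops and $\Gamma=\Gamma_1$. For odd $p$, repeating the step shows that $\Gamma_1$ is in the support. As $g-1\geq2$, this contradicts Lemma \ref{parallel}.
\end{proof}

A graph with $V$ vertices, all of genus zero, has
\begin{equation}\label{euler}
d=g+V-1
\end{equation}
edges. This settles the case $p=2$.

\begin{cor}\label{two}
Let $p=2$ and $c\neq0$. Then $d\geq g-1$. If $d=g-1$ the support is $\{\Gamma_1\}$, and if $d=g$ it is $\{\Gamma_0\}$. \qed
\end{cor}

For odd $p$, Lemma \ref{parallel} alone forces $V$ to be only of order $\sqrt g$. The following proposition gives a linear bound.

\begin{prop}\label{hub}
Let $p$ be odd and $c\neq0$. The support contains a graph in which all vertices but at most one are trivalent.
\end{prop}

\begin{proof}
All graphs in the support have only vertices of genus zero. Let $m$ be the largest valence which occurs in the support. We show that if $v$ is a vertex of valence $m$ of a graph $\Gamma$ in the support, then all other vertices of $\Gamma$ are trivalent.

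Suppose not. Among all such pairs $(\Gamma,v)$, and all vertices $z\neq v$ of $\Gamma$ with $n_z\geq4$, choose $(\Gamma,v,z)$ so that the distance from $v$ to $z$ is minimal. Let $e$ be the first edge of a shortest path from $v$ to $z$, and let $y$ be its other endpoint. Let $H_v$ and $H_y$ be the sets of half-edges at $v$ and at $y$, other than the two halves of $e$.

In $\Gamma/e$ the vertices $v$ and $y$ merge into a vertex of genus zero with half-edges $H_v\sqcup H_y$. Let $\eta$ be the class given by Proposition \ref{relation} at this vertex, and let $a_{ij}$ be as in Lemma \ref{zero}. Then
\begin{equation}\label{sum}
0\neq c(\Gamma)=\sum_{\{i,j\}\subset H_y}a_{ij}.
\end{equation}
If $a_{ij}\neq0$, the graph $\Gamma_{ij}$ given by $\delta_{\{i,j\}}$ lies in the support. In this graph $v$ and $y$ are replaced by a trivalent vertex carrying $i$ and $j$, and a vertex $v'$ carrying the other half-edges. The valence of $v'$ is $m+n_y-3$.

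By \eqref{sum} some $a_{ij}$ is nonzero, so the maximality of $m$ forces $n_y=3$. In particular $y\neq z$. Write $H_y=\{i,i'\}$, where $i'$ is the half-edge along which our path continues. Now \eqref{sum} says that $a_{ii'}\neq0$. Since $\sum_{j\neq i}a_{ij}=0$, there is $j\in H_v$ with $a_{ij}\neq0$.

In $\Gamma_{ij}$ the vertex $v'$ has valence $m$ and carries $i'$. After leaving $y$, our path meets neither $v$ nor $y$. It therefore survives as a path from $v'$ to $z$, shorter by one edge. The valence of $z$ has not changed. This contradicts the minimality of the distance.
\end{proof}

\begin{cor}\label{bound}
A nonzero symbol has order $d\geq N_p(g)$.
\end{cor}

\begin{proof}
By Corollary \ref{two} we may assume that $p$ is odd. Take a graph as in Proposition \ref{hub}, with one vertex $v$ and $V-1$ further trivalent vertices. Let $\ell$ be the number of loops at $v$. By Lemma \ref{parallel} we have $\ell\leq1$ and $n_v\leq V-1+2\ell$. Counting half-edges and using \eqref{euler}, we get
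$$2(g+V-1)=n_v+3(V-1)\leq4(V-1)+2\ell .$$
So $V-1\geq g-\ell$, that is, $d\geq 2g-\ell$.

This proves the claim for $p=3$. If $p\geq5$ then $\ell=0$: contracting a loop at $v$ gives a vertex of genus one, and Proposition \ref{relation} and Lemma \ref{positive}(1) would make the coefficient zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{bound} we have $c_u=0$. By Proposition \ref{expansion}, $u$ vanishes on semistable curves.

Now let $C$ be any curve over $F_r$. As $\Mb_g$ is proper, $C$ has stable reduction $C_0$ over a finite Galois extension $F'$. The Galois group acts on $C_0$. The kernel of this action fixes the map from the valuation ring of $F'$ to the versal deformation of $C_0$. So $C$ is semistable over the fixed field of the kernel, and we may assume that $[F':F_r]$ divides $|\op{Aut}(C_0)|$.

The finite group $\op{Aut}(C_0)$ acts faithfully on the generalized Jacobian of $C_0$ \cite[1.13]{DM}, hence on a lattice of rank at most $2g$. The primes dividing its order are therefore at most $2g+1$. If $p>2g+1$, restriction from $F_r$ to $F'$ is thus injective on $\op{H}^d$. Since $F'$ is $k$-isomorphic to $F_r$ as a valued field, $u(C)=0$ by the first part.
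\end{proof}

\section{Theta characteristics}

Let $A$ be a principally polarized abelian variety of dimension $g$. The quadratic forms $A[2]\to\mathbb{F}_2$ whose polar form is the Weil pairing form a finite \'etale scheme. It splits into an even and an odd part according to the Arf invariant. For a Jacobian these are the schemes of even and odd theta characteristics \cite{Mum}. So $\theta^+$ and $\theta^-$ are pullbacks of Witt invariants of $\mathscr{A}_g$.

\begin{prop}\label{theta}
At a stable curve with dual graph $\Gamma_0$ and node parameters $t_1,\dots,t_g$, the expansions of $\theta^-$ and $\theta$ are
$$\theta^-=\sum_{i=1}^g\prod_{j\neq i}\pf{t_j},\qquad \theta=\prod_{j=1}^g\pf{t_j}.$$
\end{prop}

\begin{proof}
The $g$ vanishing cycles are half of a symplectic basis. By the Picard--Lefschetz formula, the $2$-torsion of the Jacobian is an orthogonal sum of symplectic planes $P_1,\dots,P_g$. Monodromy acts on $P_i$ by a transvection, through the quadratic character of $t_i$.

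The plane $P_i$ carries one odd quadratic form, which is fixed. It carries three even ones, each of which takes the value $1$ on exactly one nonzero vector. The transvection fixes one of these and exchanges the other two. Write $X_i$ for the double cover given by $\sqrt{t_i}$, and use sums and products for disjoint unions and fibre products. Then the odd forms on $P_i$ give the cover $1$ and the even ones give $1+X_i$.

A quadratic form on the orthogonal sum is a choice of one form on each plane, and the Arf invariants add. So the covers of all forms and of odd forms are
$$\prod_i(2+X_i)\qquad\text{and}\qquad \frac12\Bigl(\prod_i(2+X_i)-\prod_iX_i\Bigr)=\sum_{J\subsetneq\{1,\dots,g\}}2^{g-|J|-1}\prod_{j\in J}X_j .$$
The trace form is additive and multiplicative, and it sends $X_i$ to $\langle2,2t_i\rangle=\pf{t_i}$. The formulas follow because $2=0$ in the Witt ring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
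Contracting one loop of $\Gamma_0$ gives $\Gamma_1$. Proposition \ref{theta} therefore shows that $\theta^-$ and $\theta$ have constant coefficient zero, and that
$$c_{\theta^-}(\Gamma_1)=1,\qquad c_\theta(\Gamma_1)=0,\qquad c_\theta(\Gamma_0)=1 .$$
Let $u$ be a Witt invariant with constant coefficient zero. If it has a nonzero coefficient, then its coefficients with the least number of edges for which this happens form a nonzero symbol. Corollary \ref{two} gives three conclusions:
\begin{itemize}
\item $c_u$ vanishes on graphs with fewer than $g-1$ edges;
\item if $c_u(\Gamma_1)=0$, it vanishes on graphs with fewer than $g$ edges;
\item if also $c_u(\Gamma_0)=0$, it vanishes on graphs with at most $g$ edges.
\end{itemize}
With Proposition \ref{expansion}, the first two give $\theta^-(C)\in I^{g-1}$ and $\theta(C)\in I^g$.

Choose distinct $b_1,\dots,b_{g+2}\in k$, and consider over $F_g$ the curve
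$$C_*:\quad y^2=(x-b_{g+1})(x-b_{g+2})\prod_{i=1}^g\bigl((x-b_i)^2-s_i\bigr).$$
It is semistable with dual graph $\Gamma_0$, and its node parameters are the $s_i$ up to units. The classes $(s_J)$ are a basis of $\op{H}^\bullet(F_g)$. So Proposition \ref{theta} shows that $e_{g-1}(\theta^-(C_*))$ and $e_g(\theta(C_*))$ are nonzero. This proves (1), and also the uniqueness in (2).

For the existence in (2), subtract from $u$ multiples of $1$, $\theta^-$ and $\theta$, in this order, so as to kill its constant coefficient and its coefficients on $\Gamma_1$ and $\Gamma_0$. By the third conclusion, the difference takes values in $I^{g+1}$ on semistable curves.

For (3), Corollary \ref{two} shows that there is at most one nonzero symbol in each of the orders $g-1$ and $g$. These are the symbols of $\theta^-$ and $\theta$. We conclude by Proposition \ref{expansion}.
\end{proof}

\begin{rem}
We have $\Gamma_J=\Gamma_0$ exactly when all vertices of $\Gamma$ have genus zero and the complement of $J$ is a spanning tree. So $e_g(\theta(C))$ vanishes unless all components of the special fibre are rational. In that case it is the Kirchhoff polynomial of the dual graph, evaluated on the classes of the node parameters:
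$$e_g(\theta(C))=\sum_{T\text{ spanning tree}}\ \prod_{e\notin T}(t_e).$$
\end{rem}

\begin{proof}[Proof of Corollary \ref{global}]
(1) The invariant $\theta^-$ has even rank $2^{g-1}(2^g-1)$, and $\theta^-(C_*)\notin I^g$. Its leading term, on $\M_g$ as well as on $\mathscr{A}_g$, therefore has degree between $1$ and $g-1$.

(2) Let $1\leq d\leq g$. The $d$-th Stiefel--Whitney class of the trace form of the Weierstrass divisor is an invariant of $\mathscr{H}_g$. On $C_*$ it is the $d$-th elementary symmetric function of $(s_1),\dots,(s_g)$, which is nonzero. By \cite{Pir17} there is only one nonzero invariant of degree $d$. So this class is $\alpha_d$, as was observed by Di Lorenzo and Pirisi \cite{DLP21}, and $\alpha_d(C_*)\neq0$.

By Theorem \ref{main}, an invariant of $\M_g$ of degree $d\leq g-2$ vanishes on $C_*$. Its restriction is not $\alpha_d$, and hence is zero.

If $\alpha_d$ is the leading term of the restriction of a Witt invariant $u$, then $u(C_*)\in I^d\smallsetminus I^{d+1}$. By Theorem \ref{sharp} this forces $d\geq g-1$. Conversely, the leading term of $\theta^-|_{\mathscr{H}_g}$ has some degree $1\leq d\leq g-1$, so it is $\alpha_d$. Then $\theta^-(C_*)\notin I^{d+1}$, which gives $d=g-1$. In the same way the leading term of $\theta|_{\mathscr{H}_g}$ is $\alpha_g$.

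(3) Take $k=\mathbb{C}$. We may assume that the curves are essential and pairwise non-isotopic, as otherwise the cycle is zero. They then define a stable graph $\Gamma$ with $d$ edges. A class in $\op{H}^d(\op{Mod}_g,\Zp)=\op{H}^d(\M_g)$ gives an invariant $u$.

At a stable curve with graph $\Gamma$, the local fundamental group of $\M_g$ is free abelian on the $d$ twists, and the classes $(t_e)$ form the dual basis. The value of our class on the abelian cycle is thus $c_u(\Gamma)$, up to a unit. This is zero by Corollary \ref{bound}. As the class was arbitrary, the cycle is zero.
\end{proof}

\begin{rem}
If $\M_g$ has no mod $2$ invariants of positive degree less than $g-1$, then $\theta^-$ takes all its values in $I^{g-1}$, and $e_{g-1}(\theta^-)$ is a nonzero invariant of degree exactly $g-1$. By \cite{FP} this applies to $g=4$. We obtain an invariant of degree three of $\M_4$ which restricts to $\alpha_3$.
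\end{rem}

\end{document}
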